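# The minimax rate for estimating optimal transport maps without regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how well a Brenier map in dimension $d\ge2$ can be estimated from $n$ samples when it is not assumed Lipschitz. If the source density is bounded above and below and the target is an arbitrary compactly supported measure, the minimax squared $L^2$ risk is $n^{-1/d}$. This is the square root of the rate for bi-Lipschitz maps. For $\alpha$-Hölder maps, $0\le\alpha<1$, the rate is $n^{-(1+\alpha)/d}$. The nearest-neighbour plug-in estimator attains all these rates without tuning. The lower bound holds for one fixed, known source whose density is continuous and arbitrarily close to uniform. For that source, a single smooth average of the map is as hard to estimate as the whole map in $L^1$.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a convex body, and let $\Omega_1=\{x:\operatorname{dist}(x,\Omega)\le1\}$. Let $\mathcal P_\Lambda$ be the set of probability measures on $\Omega$ with density between $1/\Lambda$ and $\Lambda$. For $0\le\alpha\le1$, let $\mathcal C_\alpha(L)$ be the set of convex $\varphi:\mathbb R^d\to\mathbb R$ such that
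$$|y-y'|\le L|x-x'|^\alpha\qquad\text{for all }x,x'\in\Omega_1,\ y\in\partial\varphi(x),\ y'\in\partial\varphi(x'),$$
with the convention $0^0=1$. No strong convexity is assumed. The case $\alpha=0$ imposes no regularity: every target whose support has diameter at most $L$ has a Brenier potential in $\mathcal C_0(L)$.

Given $P\in\mathcal P_\Lambda$ and $\varphi\in\mathcal C_\alpha(L)$, put $T=\nabla\varphi$ and $Q=T_\#P$. We observe independent samples $X_1,\dots,X_n\sim P$ and $Y_1,\dots,Y_n\sim Q$. The risk of an estimator $\widehat T$ is $\mathbb E\|\widehat T-T\|^2_{L^2(P)}$.

### Previous results

**Regular maps.** For $C^\alpha$ maps with $\alpha>1$ and strongly convex potential, Hütter and Rigollet [HR] found the minimax rate $n^{-2\alpha/(2\alpha-2+d)}$, up to logarithms. Manole et al. [MBNW] and Balakrishnan and Manole [BM] proved optimality of plug-in estimators, including the rate $n^{-2/d}$ for bi-Lipschitz maps. Brenier maps are often discontinuous, and [BM] points to the nonsmooth case in its closing discussion.

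**Finitely supported targets.** Pooladian, Divol and Niles-Weed [PDN] obtained the rate $n^{-1/2}$. They also showed that the nearest-neighbour estimator is suboptimal in that setting.

**Arbitrary targets.** Cazelles, Pauwels and Portales [CPP] proved polynomial rates and asked whether they can be improved. The sharp $W_1^{1/4}$ stability bounds of Mérigot [M] and Ford [F] give risk $n^{-1/(2d)}$ for $d\ge3$. For a known uniform or compactly supported log-concave source, the sharp $W_2^{1/3}$ bounds [O, LM] give $n^{-2/(3d)}$ for $d\ge5$. One can also combine the dual coercivity inequality of [M] with the metric entropy of convex functions to get $n^{-1/d}$ for $d\ge5$. We do not claim that case of the upper bound as new.

To our knowledge, the best lower bound for arbitrary targets was $\max(n^{-2/d},n^{-1/2})$, inherited from the two special cases above. The minimax exponent was not known for arbitrary maps or for Hölder maps with $\alpha<1$.

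### Results

Relabel the $Y_i$ so that $X_i\mapsto Y_i$ is an optimal matching for the quadratic cost. Let $\widehat T_n(x)=Y_i$, where $X_i$ is the sample point nearest to $x$. This is the estimator studied in [MBNW, BM].

**Theorem 1.**

**(a)** Let $0\le\alpha\le1$. There is $C=C(\Omega,\Lambda,L,\alpha)$ such that, for all $P\in\mathcal P_\Lambda$, $\varphi\in\mathcal C_\alpha(L)$ and $n\ge2$,
$$\mathbb E\|\widehat T_n-T\|_{L^2(P)}^2\le Cn^{-\frac{1+\alpha}d}(\log n)^3,\qquad \mathbb E\|\widehat T_n-T\|_{L^1(P)}\le Cn^{-\frac1d}(\log n)^3 .$$

**(b)** Let $\Omega=[0,1]^d$, $0\le\alpha<1$, $\Lambda>1$ and $L>0$. There are $c>0$ and a fixed $P\in\mathcal P_\Lambda$ with continuous density such that, for all large $n$,
$$\inf_{\widehat T}\ \sup_{\varphi\in\mathcal C_\alpha(L)}\mathbb E\|\widehat T-T\|_{L^2(P)}^2\ge c\,n^{-\frac{1+\alpha}d}(\log n)^{-25}.$$
The infimum is over all estimators, which may use exact knowledge of $P$.

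Thus the minimax exponent is $(1+\alpha)/d$ on the whole range below Lipschitz regularity, in every dimension $d\ge2$. It meets the Hütter–Rigollet exponent at $\alpha=1$. We have not optimized the logarithms.

The obstruction is global and persists after averaging.

**Theorem 2.** Let $P$ be the source in Theorem 1(b). There are a fixed smooth vector field $\Phi$ and constants $L_0,c>0$ such that $\theta=\int\Phi\cdot T\,dP$ satisfies, for all large $n$,
$$\inf_{\widehat\theta}\ \sup\ \mathbb E|\widehat\theta-\theta|\ge c\,n^{-1/d}(\log n)^{-12}.$$
The supremum is over $\varphi\in\mathcal C_\alpha(L_0)$ with $Q\in\mathcal P_\Lambda$. The same lower bound holds for estimating $\varphi$ in $L^1(P)$ modulo constants.

The exponent in Theorem 2 is sharp by the $L^1$ bound in Theorem 1(a). For the potential, take a nearly $L^1$-closest gradient to $\widehat T_n$ and apply the Poincaré inequality. So in this class the potential cannot be estimated polynomially faster than its gradient, in contrast with the fast rates available under regularity assumptions [GMS].

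### Idea of the lower bound

The source carries a faint ripple of wavelength about $\delta$, slightly below $n^{-1/d}$. We give the target a ripple of the same wavelength. The two ripples interact to produce a mean drift of size $s\approx\delta$, up to logarithms. Its sign depends on whether the transport puts them in phase or out of phase.

We control this phase in each small cell by a displacement of $N_k$ half-wavelengths. The drift depends on the parity of $N_k$, which the data cannot reveal. A suitable pattern of parities drives a circulation of size $s$ through the whole cube.

Elsewhere in the cube, $T$ has about $s^{-\alpha}$ steps of height $s^\alpha$ and width $s$. The circulation moves each step by about its own width. This costs $s^{-\alpha}\cdot s\cdot s^{2\alpha}=s^{1+\alpha}$ in squared loss.

Hiding a parameter by priors with matching moments goes back to [LNS] and was used for Wasserstein distances in [NR]. The new ingredient is the mechanism that converts hidden local information into a displacement of the Brenier map far away.

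## 2. The upper bound

Write $\mathcal D_\varphi(x,y)=\varphi(x)+\varphi^*(y)-x\cdot y\ge0$. Among couplings with given marginals, the optimal ones minimize $\int\mathcal D_\varphi$. This is the semi-dual comparison used in [BM].

In this section $T$ is a measurable selection of $\partial\varphi$, and constants depend on $\Omega,\Lambda,L,\alpha$. Put $\omega_r(x)=\operatorname{diam}\partial\varphi(\overline B(x,r))$. For small $r$,
$$\omega_r\lesssim r^\alpha\ \text{ on }\Omega,\qquad \int_\Omega\omega_r\,dx\lesssim r.\tag{1}$$
The first bound is immediate. The second is a form of an estimate of Carlier, Delalande and Mérigot [CDM]; see also [F]. Here is a short proof.

Let $r'=2\sqrt d\,r$ and $S(x)=\sum_i[\varphi(x+r'e_i)+\varphi(x-r'e_i)-2\varphi(x)]$. The nonnegative convex function $h\mapsto\varphi(x+h)-\varphi(x)-T(x)\cdot h$ is at most $S(x)$ at the points $\pm r'e_i$, hence on $\overline B(0,2r)$. Its subgradients on $\overline B(0,r)$ therefore have norm at most $S(x)/r$, so $\omega_r\le2S/r$. The integral of the $i$th summand of $S$ along a chord of $\Omega$ parallel to $e_i$ is at most $r'^2\operatorname{diam}\partial\varphi(\Omega_1)$. This proves (1).

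**Lemma 3.** Let $\widehat P,\widehat P'$ be probability measures on $\Omega$ within $W_\infty$-distance $r$ of $P$, with $r$ small. Every optimal coupling $\widehat\pi$ of $\widehat P$ and $T_\#\widehat P'$ satisfies
$$\int|y-T(x)|\,d\widehat\pi\lesssim r,\qquad\int|y-T(x)|^2\,d\widehat\pi\lesssim r^{1+\alpha}.$$

*Proof.* Couple $Z\sim P$, $X\sim\widehat P$ and $X'\sim\widehat P'$ so that $|X-Z|,|X'-Z|\le r$. By convexity,
$$\mathcal D_\varphi(X,T(X'))\le(T(X)-T(X'))\cdot(X-X')\le2r\,\omega_r(Z).$$
Optimality and (1) give $\int\mathcal D_\varphi\,d\widehat\pi\lesssim r^2$.

Let $e=|y-T(x)|$, and take $h$ of length $\tau$ in the direction of $y-T(x)$. As in [F],
$$\mathcal D_\varphi(x,y)\ge y\cdot h-\varphi(x+h)+\varphi(x)\ge(y-T(x+h))\cdot h\ge\tau\,(e-\omega_\tau(x)).\tag{2}$$
Taking $\tau=r$ and using $\int\omega_r\,d\widehat P\le\int\omega_{2r}\,dP$ proves the first claim. Since $e\lesssim1$, it also proves the second when $\alpha=0$.

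If $\alpha>0$, take $\tau=c\,e^{1/\alpha}$ in (2), with $c$ small. This gives $\mathcal D_\varphi\gtrsim e^{1+1/\alpha}$. Treating $e\le r^\alpha$ and $e>r^\alpha$ separately, we get $e^2\lesssim r^\alpha e+r^{\alpha-1}\mathcal D_\varphi$. Now integrate. ∎

*Proof of Theorem 1(a).* The target sample is the image under $T$ of a second sample from $P$. By García Trillos and Slepčev [GS, Theorem 1.1], with probability $1-O(1/n)$ both empirical measures of $P$ are within $W_\infty$-distance $r$ of $P$, where
$$r=C(\log n)^{3/4}n^{-1/2}\ \ (d=2),\qquad r=C(\log n/n)^{1/d}\ \ (d\ge3).$$
On this event every $x\in\Omega$ is within $r$ of its nearest sample point $X_i$. Hence $|T(x)-T(X_i)|\le\omega_r(x)$, and each Voronoi cell has $P$-mass $O(r^d)$. For $b\in\{1,2\}$,
$$\int|\widehat T_n-T|^b\,dP\lesssim nr^d\cdot\frac1n\sum_i|Y_i-T(X_i)|^b+\int\omega_r^b\,dP .$$
Apply Lemma 3, (1) and $nr^d\lesssim(\log n)^{3/2}$. Off the event, the loss is bounded. ∎

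## 3. The hard family

In Sections 3–6, $\Omega=[0,1]^d$ and $\alpha<1$. Points are written $y=(t,y')$, with $y'=(y_2,\dots,y_d)$. We extend densities to $\mathbb R^d$ by even reflection in the faces of $\Omega$, so that they are $2$-periodic. We extend a potential by reflecting its difference from $|y|^2/2$.

The construction has a small constant $\kappa>0$, a large integer $j$ and a hidden parameter $N$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $\kappa$, $j$ or $N$. Estimates are asserted for $j$ large in terms of $\kappa$. The notation $o(\cdot)$ refers to $j\to\infty$ with $\kappa$ fixed, uniformly in $N$.

### The source

Fix a nonzero $\zeta\in C_c^\infty((\frac35,\frac45))$. Define
$$\delta_i=(i!)^{-7},\qquad\Xi_i(t)=\kappa\, i^{-2}\delta_i^2\,\zeta(t)\sin(t/\delta_i),\qquad\xi_i=\Xi_i',\qquad\xi=\sum_{i\ge1}\xi_i .$$
We have $|\Xi_i^{(l)}|\lesssim\kappa i^{-2}\delta_i^{2-l}$ for $l\le4$. Thus $\xi\in C^1$ and $|\xi|+|\xi'|\lesssim\kappa$. The map
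$$R(z)=z+\xi(z_1)e_1$$
is a $C^1$ diffeomorphism of $\Omega$. Set $P=R_\#\mathrm{Leb}$. Its density $p$ is continuous, equals $1+O(\kappa)$, and equals $1$ for $x_1\notin(\frac35,\frac45)$. For small $\kappa$ we have $P\in\mathcal P_\Lambda$. The source does not depend on $j$.

### Scales

Put
$$\delta=\delta_j,\qquad\varepsilon=\kappa/j^2,\qquad s=\kappa\varepsilon\delta,\qquad K=j^2 .$$
Choose $\ell\in[j^3\delta,2j^3\delta]$ and $\rho\in[s^\alpha/j,2s^\alpha/j]$ so that $1/(10\ell)$ and $1/(10\rho)$ are integers. Put $m=s/\rho$. Then $m\to0$ and $s/m=\rho\to0$.

Split $\xi=\xi_<+\xi_j+\xi_>$ according to the index. Let $\Xi_<=\sum_{i<j}\Xi_i$ and $M=1+\xi_<'$. Then
$$M=1+O(\kappa),\qquad|M'|\lesssim j^{-7}\delta^{-1},\qquad|M''|\lesssim j^{-14}\delta^{-2},\qquad|\xi_>|=o(s).\tag{3}$$

### The steps

Fix a smooth $1$-periodic function $\beta$ with mean zero and $|\beta|\le1$, vanishing near the integers and equal to $-1$ on $[0.1,0.4]$. Let
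$$a(t)=1+(1-m)\beta(t/\rho)\ \text{ on }[0,\tfrac15],\qquad a=1\ \text{ on }[\tfrac15,1].$$
Thus $m\le a\le2$. Define $g$ by $g'(t)=\int_0^ta$ and $g(1)=\frac12$, and let
$$\psi_0(y)=g(t)+|y'|^2/2 .$$
Then $|g'(t)-t|\le\rho$, and $\psi_0=|y|^2/2$ for $t\ge\frac15$. The inverse of $\nabla\psi_0$ has a steep step wherever $a=m$.

### The hidden displacements

Tile $E=[\frac35,\frac45]\times[0,1]^{d-1}$ by cells $c_k+[0,\ell]^d$. Fix $\chi\in C_c^\infty((0,1)^d)$ with $\partial_1\chi=1$ on a set of volume at least $\frac34$. For $N=(N_k)$ with $N_k\in\{0,\dots,K\}$, define
$$h(y)=\pi\delta\ell\sum_kN_k\,M(c_{k,1})\,\chi\Big(\frac{y-c_k}\ell\Big),\qquad H(y)=h(y)+\kappa\delta^2\zeta(t)\cos(t/\delta).$$
These functions satisfy
$$|\nabla h|+|\nabla H|\lesssim j^2\delta,\qquad|D^2h|\lesssim1/j,\qquad|D^2H|\lesssim\kappa,\qquad|D^3H|\lesssim1/\delta.\tag{4}$$
Set
$$G(y)=\nabla\psi_0(y)+\Big(\frac{\partial_1H(y)}{M(t)},\ \nabla_{y'}H(y)\Big).$$
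Outside $E$ we have $G=\nabla\psi_0$. For $t\ge\frac15$, (3) and (4) give
$$|G-y|\lesssim j^2\delta,\qquad DG=I+O(\kappa),\qquad|D^2G|\lesssim1/\delta.\tag{5}$$
The normal component of $G-y$ vanishes on the faces of $E$. So $G$ is a diffeomorphism of $E$, and hence of $\Omega$.

Let $Q_N$ have density $q_N=\det DG$. Then
$$G_\#Q_N=\mathrm{Leb},\qquad(R\circ G)_\#Q_N=P .$$
The density $q_N$ is smooth and positive. It equals $a(t)$ outside $E$ and $1+O(\kappa)$ in $E$.

The function $\cos(\pi y_2)$ has constant sign on the interior of each cell. We say that $N$ has **type** $\sigma\in\{\pm1\}$ if
$$(-1)^{N_k}=\sigma\operatorname{sign}\cos(\pi y_2)\quad\text{on cell }k,\text{ for every }k.$$

**Lemma 4 (the type is invisible).** Suppose $n\ell^d\le1$. There are priors on the parameters of type $+1$ and of type $-1$ whose mixtures of $Q_N^{\otimes n}$ are at total variation distance $o(1)$.

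*Proof.* Take the $N_k$ independent, each Binomial$(K,\frac12)$ conditioned on the required parity. Every polynomial $F$ of degree less than $K$ satisfies $\sum_i(-1)^i\binom KiF(i)=0$. It therefore has the same mean under the even and the odd conditioning.

On cell $k$, the value $q_N(y)$ depends only on $N_k$ and is a polynomial of degree at most $d$ in it. Outside $E$ it does not depend on $N$. Hence the two mixture densities agree at every sample with fewer than $K/d$ points in each cell.

There are at most $(j!)^{7d}$ cells, each of mass at most $2\ell^d$. With $k_0=\lceil j^2/d\rceil$, the remaining samples have probability at most $(j!)^{7d}\,2^{k_0}/k_0!=o(1)$. ∎

### Two cited facts

The map $R\circ G$ need not be optimal. To study the optimal map we use the following standard results.

**(F1)** (Cordero-Erausquin [CE]; Caffarelli [C1, C2].) Let $p,q$ be continuous, positive, periodic densities with the same mass per period. There is a convex $\psi$, unique up to a constant, such that $\psi-|y|^2/2$ is periodic and $\nabla\psi$ pushes $q$ to $p$. Both $\psi$ and $\varphi=\psi^*$ are $C^1$ and strictly convex. They are Alexandrov solutions of
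$$\det D^2\psi=q/p(\nabla\psi),\qquad\det D^2\varphi=p/q(\nabla\varphi),$$
and each is smooth on any open set where its right-hand side is smooth.

**(F2)** (Caffarelli's interior $W^{2,p}$ estimate [C1] and the classical interior estimates for constant right-hand side; see [Fi].) Given $r>0$ and $\alpha<1$, there are $\eta,C>0$ with the following property. If a convex $u$ on $B(x_0,r)$ satisfies $|\det D^2u-1|\le\eta$ and $|\nabla u-x|\le\eta$, then $[\nabla u]_{C^\alpha(B(x_0,r/8))}\le C$. If moreover $\det D^2u=1$, then each derivative of $u$ of order at least two is bounded there in terms of $d$, $r$ and its order.

The gradient condition in (F2) ensures that $u$ has a section close to a ball, as those estimates require.

Let $\psi=\psi_N$ be given by (F1) for $p$ and $q_N$. By uniqueness, $\psi-|y|^2/2$ is even across each face of $\Omega$. Thus $\partial_i\psi=y_i$ when $y_i\in\mathbb Z$, and by monotonicity $\nabla\psi$ maps $\Omega$ onto itself. It is the Brenier map from $Q_N$ to $P$. Its inverse $T_N=\nabla\varphi_N$ is the Brenier map from $P$ to $Q_N$.

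## 4. The type changes the potential outside $E$

Put
$$\Psi=\psi_0+\Xi_<(t)+H,\qquad v=\psi-\Psi .$$
Outside $E$ we have $v=\psi-\psi_0$.

Taylor's formula gives
$$G_1+\xi_<(G_1)=t+\xi_<(t)+M(t)(G_1-t)+O\big(\|M'\|_\infty(j^2\delta)^2\big)\quad\text{on }E.$$
The remainder is $O(j^{-3}\delta)=o(s)$, and $M(t)(G_1-t)=\partial_1H$. Hence, uniformly on $\Omega$,
$$R\circ G=\nabla\Psi+\xi_j(G_1)e_1+o(s).\tag{6}$$
Outside $E$, the last two terms vanish.

**Lemma 5.** $\|\nabla\psi-R\circ G\|_{L^2(Q_N)}\lesssim s$.

*Proof.* Let $\widetilde\Psi=\Psi+\Xi_j(G_1)$. We have $|\xi_j|\lesssim\varepsilon\delta$ and $|\xi_j'|\lesssim\varepsilon$. By (5) and (6),
$$|\nabla\widetilde\Psi-R\circ G|\le|\xi_j(G_1)|\,|\nabla G_1-e_1|+o(s)\lesssim s\quad\text{on }E,\tag{7}$$
and the left side vanishes outside $E$. By (4) and (5), $D^2\widetilde\Psi=I+O(\kappa)$ for $\frac15\le t\le\frac95$. For $|t|\le\frac15$ we have $\widetilde\Psi=\psi_0$. So $\widetilde\Psi$ is convex on $\mathbb R^d$ with $D^2\widetilde\Psi\le2I$, which implies
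$$\mathcal D_{\widetilde\Psi}(y,x)\ge\tfrac14|x-\nabla\widetilde\Psi(y)|^2\quad\text{for all }x,y .$$
For $y\in E$ we also have $D^2\widetilde\Psi\ge\frac12I$ on $B(y,\frac15)$. Therefore $\mathcal D_{\widetilde\Psi}(y,x)\le|x-\nabla\widetilde\Psi(y)|^2$ whenever the right side is small. Optimality of $\nabla\psi$ now gives
$$\tfrac14\|\nabla\psi-\nabla\widetilde\Psi\|_{L^2(Q_N)}^2\le\int\mathcal D_{\widetilde\Psi}(y,\nabla\psi(y))\,dQ_N\le\int\mathcal D_{\widetilde\Psi}(y,R(G(y)))\,dQ_N\lesssim s^2 .$$
Combine this with (7). ∎

Fix a smooth $U$ on $[0,1]$ with $U=0$ on $[0,0.3]$ and $U(t)=-\cosh(\pi(1-t))$ on $[0.5,1]$. Let
$$f(y)=U(t)\cos(\pi y_2).$$
Its normal derivative vanishes on $\partial\Omega$. Its Laplacian $\Delta f=(U''-\pi^2U)\cos(\pi y_2)$ is supported in $\{0.3\le t\le0.5\}$.

**Proposition 6.** There is $c_0>0$ such that, for $\kappa$ small enough and every $N$ of type $\sigma$,
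$$-\sigma\int_\Omega\Delta f\,(\psi_N-\psi_0)\,dy=\sigma\int_\Omega\nabla f\cdot\nabla v\,dy\ge c_0s .$$

*Proof.* The equality is integration by parts.

*Step 1: mass conservation.* Put $w=R^{-1}\circ\nabla\psi-G$. By Lemma 5, $\|w\|_{L^2(Q_N)}\lesssim s$. Both $G$ and $G+w$ push $Q_N$ to Lebesgue measure, so $\int[f(G+w)-f(G)]\,dQ_N=0$. By Taylor's formula,
$$\int q_N\nabla f(G)\cdot w\,dy=O(s^2).$$
Both $\nabla f$ and $\nabla f(G)$ vanish for $t\le\frac15$. For $t\ge\frac15$ we have $q_N\ge\frac12$ and $q_N\nabla f(G)=\nabla f+O(\kappa)$. It follows that $\int\nabla f\cdot w\,dy=O(\kappa s)$.

Since $|\xi'|\lesssim\kappa$, we have $\nabla\psi=R(G+w)=R(G)+w+O(\kappa|w|)$. With (6), this yields
$$\int\nabla f\cdot\nabla v\,dy=\int_E\partial_1f\;\xi_j(G_1)\,dy+O(\kappa s).\tag{8}$$

*Step 2: interference of the ripples.* Put $\vartheta=\partial_1h/(\delta M)$. On $E$,
$$G_1/\delta=t/\delta+\vartheta-\kappa\zeta(t)\sin(t/\delta)+O(\kappa^2).$$
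Also $\xi_j(z)=\varepsilon\delta[\zeta(z)\cos(z/\delta)+O(\delta)]$ and $\zeta(G_1)=\zeta(t)+o(1)$. Expanding the cosine to first order in $\kappa$ gives
$$\frac{\xi_j(G_1)}{\varepsilon\delta}=\zeta\cos\Big(\frac t\delta+\vartheta\Big)+\frac\kappa2\zeta^2\Big[\cos\vartheta-\cos\Big(\frac{2t}\delta+\vartheta\Big)\Big]+O(\kappa^2).$$
By (3) and (4), $\delta\,\partial_t\vartheta=O(1/j)$. So for $b\in\{1,2\}$,
$$\cos(bt/\delta+\vartheta)=\frac\delta b\,\partial_t\sin(bt/\delta+\vartheta)+O(1/j).$$
After one integration by parts, the two oscillating terms integrate to $o(1)$ against $\partial_1f$. Since $s=\kappa\varepsilon\delta$, (8) becomes
$$\int\nabla f\cdot\nabla v\,dy=\frac s2\int_E\partial_1f\;\zeta^2\cos\vartheta\,dy+O(\kappa s).\tag{9}$$

*Step 3: parity.* On at least three quarters of cell $k$,
$$\vartheta=\pi N_k\frac{M(c_{k,1})}{M(t)}=\pi N_k+O(K\ell\|M'\|_\infty)=\pi N_k+O(j^{-2}).$$
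Hence the average of $(-1)^{N_k}\cos\vartheta$ over the cell is at least $\frac12-o(1)$. The function $\partial_1f\,\zeta^2$ varies by $O(\ell)$ on the cell. It has the sign of $\cos(\pi y_2)$, because $U'>0$ on $[\frac35,\frac45]$. Summing over cells,
$$\sigma\int_E\partial_1f\;\zeta^2\cos\vartheta\,dy\ge\frac12\int_E|\partial_1f|\,\zeta^2\,dy-o(1).$$
The last integral is a positive constant independent of $\kappa$. For small $\kappa$, it dominates the error in (9). ∎

## 5. Regularity of the exact maps

The density $q_N$ is as small as $m\to0$ on the steps. We need a pointwise estimate that is uniform in $m$.

**Lemma 7.** On $\{|t|\le0.52\}$ we have $|\nabla v|+|D^2v|\lesssim s$. On $\{|t|\le\frac12\}$,
$$\partial_t^2v+a(t)\Delta_{y'}v=O(s^2).\tag{10}$$

*Proof.* *Step 1: between the steps and $E$.* By Lemma 5 and (5), $\nabla\psi\to R$ in $L^2_{\rm loc}$ on $\{\frac15<t<\frac95\}$. The functions $\psi$ are convex and $R$ is continuous. Hence
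$$\nabla\psi\to R\quad\text{uniformly on }\{0.21\le t\le1.79\}.\tag{11}$$
Since $\partial_t\psi$ is odd and increasing in $t$, it follows that $|\partial_t\psi|<\frac35$ for $|t|\le0.58$. There $p(\nabla\psi)=1$, so $\psi$ is smooth and $\det D^2\psi=a(t)$.

For $0.21\le t\le0.58$ we have $a=1$ and $R(y)=y$. By (F2), on $\{0.25\le t\le0.55\}$ the matrix $D^2\psi$ is bounded with all its derivatives, and it is uniformly positive. In that slab $v$ solves
$$\Big(\int_0^1\operatorname{cof}(I+\tau D^2v)\,d\tau\Big):D^2v=0 .$$
This is a uniformly elliptic linear equation with uniformly smooth coefficients. By Lemma 5, $\nabla v$ has $L^2$ norm $O(s)$ on a period of the slab. Interior estimates and the Poincaré inequality give
$$|D^lv|\le C_l\,s\quad\text{on }\{0.28\le t\le0.52\},\qquad l\ge1.\tag{12}$$
Write $v(\pm\frac12,y')=b(y')=\sum_\nu b_\nu e^{i\nu\cdot y'}$, with $\nu\in\pi\mathbb Z^{d-1}$. By (12), $\sum_\nu|\nu|^2|b_\nu|\lesssim s$.

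*Step 2: a linear estimate across the steps.* For $F=\sum_\nu F_\nu(t)e^{i\nu\cdot y'}$ with continuous coefficients on $[-\frac12,\frac12]$, put $\|F\|_{\mathcal A}=\sum_\nu\|F_\nu\|_\infty$. This is a Banach algebra norm that dominates the supremum norm. We claim that the solution of
$$\partial_t^2u+a\Delta_{y'}u=F,\qquad u(\pm\tfrac12,\cdot)=b$$
satisfies
$$\|D^2u\|_{\mathcal A}\lesssim\sum_\nu|\nu|^2|b_\nu|+\|F\|_{\mathcal A}/m.\tag{13}$$
Indeed, $u_\nu''-|\nu|^2au_\nu=F_\nu$. For $\nu=0$ this bounds $u_0''$. For $\nu\ne0$, the maximum principle gives
$$|\nu|^2\|u_\nu\|_\infty\le|\nu|^2|b_\nu|+\|F_\nu\|_\infty/m .$$
The equation then bounds $u_\nu''$. Interpolation gives $|\nu|\|u_\nu'\|_\infty\lesssim|\nu|^2\|u_\nu\|_\infty+\|u_\nu''\|_\infty$. Summing over $\nu$ proves (13).

*Step 3: the nonlinear equation.* Since $D^2\psi_0=\operatorname{diag}(a,1,\dots,1)$, the equation $\det D^2(\psi_0+u)=a$ reads
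$$\partial_t^2u+a\Delta_{y'}u=\mathcal N(D^2u).\tag{14}$$
Here $\mathcal N$ is a sum of monomials of degrees $2,\dots,d$, with coefficients $\pm1$ or $\pm a(t)$.

Consider the real functions $u$ with boundary value $b$ and $\|D^2u\|_{\mathcal A}\le C_1s$, where $C_1$ is a large constant. Send $u$ to the solution of the linear problem with $F=\mathcal N(D^2u)$. By (13), the image has Hessian norm at most $Cs+CC_1^2s^2/m$, and the map has Lipschitz constant at most $CC_1s/m$. Since $s/m\to0$, it is a contraction of this set.

Its fixed point $u$ is $C^2$ up to the boundary and solves (14). It satisfies $|D^2u|\lesssim s$, so $D^2(\psi_0+u)\ge\frac m2I$.

Both $\psi_0+u$ and $\psi$ have positive definite Hessians with determinant $a$. Their difference therefore solves a linear elliptic equation without lower-order terms on the compact cylinder $[-\frac12,\frac12]\times(\mathbb R/2\mathbb Z)^{d-1}$. It vanishes on the boundary, so $u=v$ by the maximum principle. This gives the Hessian bound and (10). The gradient bound follows by integrating from $t=\frac12$ and using (12). ∎

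**Lemma 8.** If $\kappa$ is small in terms of $d$ and $\alpha$, then $\varphi_N\in\mathcal C_\alpha(L_0)$ for a constant $L_0=L_0(d,\alpha)$.

*Proof.* On $\{0.25\le x_1\le1.75\}$, (11) gives $|\nabla\varphi_N-x|\lesssim\kappa$ and $\det D^2\varphi_N=p/q_N(\nabla\varphi_N)=1+O(\kappa)$. By (F2), $T_N$ is uniformly $C^\alpha$ on balls of a fixed radius centred in $\{0.3\le x_1\le1.7\}$.

If $|x_1|\le0.4$, then $T_N(x)\in\{|t|\le\frac12\}$. Lemma 7 gives $|DT_N|\le2/m$ and $|T_N(x)-x|\le\rho+O(s)\lesssim\rho$. For two points $x,\tilde x$ of this slab at distance $r$,
$$|T_N(x)-T_N(\tilde x)|\lesssim r+\min(r/m,\rho)\le r+(r/m)^\alpha\rho^{1-\alpha}=r+\rho s^{-\alpha}r^\alpha\lesssim r+r^\alpha .$$
The two slabs overlap, and their periodic translates cover $\mathbb R^d$. The bound on $\Omega_1$ follows. ∎

From now on, $\kappa$ is fixed small enough for all the statements above.

## 6. Proof of the lower bounds

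**Lemma 9.** If $N^+$ and $N^-$ have opposite types, then $\|T_{N^+}-T_{N^-}\|_{L^2(P)}^2\gtrsim s\rho$.

*Proof.* Write $\psi^\pm$ and $T^\pm$ for the corresponding potentials and maps. Put $u=\psi^+-\psi^-$ and
$$Z(t)=\int_{[0,1]^{d-1}}u(t,y')\cos(\pi y_2)\,dy',\qquad0\le t\le\tfrac12 .$$
By (10) and the reflection symmetry, $Z''=\pi^2aZ+O(s^2)$ and $Z'(0)=0$. Let $V$ solve $V''=\pi^2aV$ with $V(0)=1$ and $V'(0)=0$. Then $1\le V\lesssim1$. By Gronwall's inequality, $Z=Z(0)V+O(s^2)$ in $C^1$.

Proposition 6 gives $\big|\int(U''-\pi^2U)Z\,dt\big|\ge2c_0s$, so $|Z(0)|\gtrsim s$. For $t\ge\frac1{10}$ we have $V'(t)\ge\pi^2\int_0^ta\ge\pi^2/10$. Hence $|Z'(t)|\gtrsim s$, and by Cauchy–Schwarz,
$$\int|\partial_tu(t,y')|^2\,dy'\gtrsim s^2\qquad\text{for }\tfrac1{10}\le t\le\tfrac15.\tag{15}$$

Let $J$ be the set of $t\in[\frac1{10},\frac15]$ for which the fractional part of $t/\rho$ lies in $[0.2,0.3]$. It has measure $\frac1{100}$, and $a=m$ within distance $\rho/10$ of it. Take $y\in\Omega$ with $t\in J$, and put $\tilde y=T^-(\nabla\psi^+(y))$. Then
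$$\partial_tu(y)=\partial_t\psi^-(\tilde y)-\partial_t\psi^-(y).$$
We claim that $|\partial_tu(y)|\lesssim m|\tilde y-y|$.

- If $|\tilde y-y|\le\rho/10$, Lemma 7 gives $|\nabla\partial_t\psi^-|\le m+O(s)\le2m$ on the segment from $y$ to $\tilde y$.
- Otherwise, Lemma 7 gives $|\partial_tu(y)|\lesssim s=m\rho\lesssim m|\tilde y-y|$.

This proves the claim. Changing variables $x=\nabla\psi^+(y)$ and using (15),
$$\|T^+-T^-\|_{L^2(P)}^2=\int|\tilde y-y|^2\,dQ_{N^+}\gtrsim\int_J\int\frac{|\partial_tu|^2}{m^2}\,m\,dy'\,dt\gtrsim\frac{s^2}m=s\rho.\qquad∎$$

*Proof of Theorem 1(b).* Given $n$, let $j$ be the least integer with $2j^3\delta_j\le n^{-1/d}$. Then $n\ell^d\le1$ and $j\to\infty$, and $j\le\log n$ for large $n$. Minimality gives $\delta_j\ge n^{-1/d}/(2j^{10})$. Therefore
$$s\ge c\,n^{-1/d}(\log n)^{-12},\qquad s\rho\ge c\,n^{-(1+\alpha)/d}(\log n)^{-25}.\tag{16}$$

By Lemma 9, the maps of type $+1$ and those of type $-1$ form two sets at $L^2(P)$-distance $\gamma\gtrsim\sqrt{s\rho}$. No estimate is within distance less than $\gamma/2$ of both sets. By Lemma 4, under one of the two priors the error is at least $\gamma/2$ with probability at least $\frac12-o(1)$. The source sample has the same law under both priors and does not affect this conclusion. So the maximum risk is at least $\gamma^2/12$.

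By Lemma 8, all these potentials lie in $\mathcal C_\alpha(L_0)$. Multiplying them by $L/L_0$ rescales the target sample and multiplies the risk by a constant. Now apply (16). ∎

*Proof of Theorem 2.* Use the same construction without the steps, that is, with $m=1$ and $a\equiv1$. Then $q_N=1+O(\kappa)$, so $Q_N\in\mathcal P_\Lambda$. Lemmas 4, 5 and 7 and Proposition 6 hold with the same proofs. So does Lemma 8, since now $|DT_N|\le2$ on $\{|x_1|\le0.4\}$.

Let
$$\Phi(x)=\pi^{-1}(U''-\pi^2U)(x_1)\,\sin(\pi x_2)\,e_2 .$$
Then $\operatorname{div}\Phi=\Delta f$, and $\Phi$ has zero normal component on $\partial\Omega$. On its support $p=1$, and Lemma 7 gives
$$T_N(x)=x-\nabla v(T_N(x))=x-\nabla v(x)+O(s^2).$$
Consequently,
$$\theta=\int\Phi\cdot x\,dx+\int\Delta f\;v\,dx+O(s^2).$$
By Proposition 6, the values of $\theta$ for opposite types differ by at least $c_0s$. Lemma 4 and (16) give the lower bound as before.

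Finally, $\theta=-\int\Delta f\,\varphi\,dx$ and $\int\Delta f=0$. An estimator of $\varphi$ in $L^1$ modulo constants therefore yields an estimator of $\theta$ with the same order of error. ∎

## 7. Other sources

Theorem 1 gives the minimax exponent over $\mathcal P_\Lambda$ and shows that a single source attains it. It does not give the exponent for each individual source. The following simpler bound shows that no source admits the bi-Lipschitz rate $n^{-2/d}$ for arbitrary targets.

**Proposition 10.** For every convex body $\Omega$ and every known $P\in\mathcal P_\Lambda$, the minimax risk over $\mathcal C_0(L)$ is at least $c\,n^{-2/(d+1)}$.

*Proof.* Assume that $0$ is an interior point of $\Omega$, and let $\varphi_0(t,x')=|t|+|x'|^2/2$. For small $\tau$, choose $\asymp\tau^{-(d-1)/2}$ points $z_k$ in a small fixed ball about $0\in\mathbb R^{d-1}$, at mutual distances at least $3\sqrt\tau$. Put $A_k(x)=z_k\cdot x'-|z_k|^2/2+\tau$. The sets
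$$C_k=\{A_k>\varphi_0\}=\{|t|+|x'-z_k|^2/2<\tau\}$$
are disjoint, and $P(C_k)\asymp\tau^{(d+1)/2}$.

For a set $S$ of indices, let $\varphi_S=\max(\varphi_0,\max_{k\in S}A_k)$. Adding $k$ to $S$ changes the gradient only on $C_k$, and there by at least $1$ almost everywhere. It changes the target by at most $P(C_k)$ in total variation.

Choose $\tau\asymp n^{-2/(d+1)}$ so that $nP(C_k)\le\frac12$. Assouad's lemma gives risk $\gtrsim\sum_kP(C_k)\asymp\tau$. A fixed rescaling puts all the $\varphi_S$ in $\mathcal C_0(L)$. ∎

Two questions remain open. One is the exact logarithmic factor in Theorem 1. The other is the exponent for the exactly uniform source with arbitrary targets when $d\ge3$. Our lower bound uses ripples in the source at arbitrarily fine scales, so a smooth source may allow a faster rate.

## References

[BM] S. Balakrishnan, T. Manole. Stability bounds for smooth optimal transport maps and their statistical implications. arXiv, February 2025.

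[C1] L. Caffarelli. Interior $W^{2,p}$ estimates for solutions of the Monge–Ampère equation. *Ann. of Math.* 131 (1990).

[C2] L. Caffarelli. The regularity of mappings with a convex potential. *J. Amer. Math. Soc.* 5 (1992).

[CDM] G. Carlier, A. Delalande, Q. Mérigot. Quantitative stability of the pushforward operation by an optimal transport map. *Found. Comput. Math.* (2025).

[CE] D. Cordero-Erausquin. Sur le transport de mesures périodiques. *C. R. Acad. Sci. Paris* 329 (1999).

[CPP] E. Cazelles, E. Pauwels, L. Portales. Statistical estimation of Monge transport maps via Brenier potentials. arXiv:2604.22366.

[F] W. Ford. Quantitative stability, coercivity and uniqueness of optimal transport plans. arXiv:2609.35574.

[Fi] A. Figalli. *The Monge–Ampère Equation and Its Applications.* EMS, 2017.

[GMS] A. González-Sanz, G. Mordant, S. Sheng. Empirical optimal transport potentials: fast rates and a functional central limit theorem. arXiv:2608.00649.

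[GS] N. García Trillos, D. Slepčev. On the rate of convergence of empirical measures in ∞-transportation distance. *Canad. J. Math.* 67 (2015).

[HR] J.-C. Hütter, P. Rigollet. Minimax estimation of smooth optimal transport maps. *Ann. Statist.* 49 (2021).

[LM] C. Letrouit, T. Manole. Sharp stability of Brenier potentials and its link to Poincaré inequalities. arXiv:2610.37659.

[LNS] O. Lepski, A. Nemirovski, V. Spokoiny. On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* 113 (1999).

[M] Q. Mérigot. Sharp stability of Brenier maps via quantitative regularity of potentials. Preprint, 2026.

[MBNW] T. Manole, S. Balakrishnan, J. Niles-Weed, L. Wasserman. Plugin estimation of smooth optimal transport maps. *Ann. Statist.* 52 (2024).

[NR] J. Niles-Weed, P. Rigollet. Estimation of Wasserstein distances in the spiked transport model. *Bernoulli* 28 (2022).

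[O] OpenAI. Sharp one-third stability of Brenier maps. Preprint, github.com/openai/math, 2026.

[PDN] A.-A. Pooladian, V. Divol, J. Niles-Weed. Minimax estimation of discontinuous optimal transport maps: the semi-discrete case. ICML, 2023.
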